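# A short proof of the classification of representation-finite blocks of Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qi classified the representation-finite blocks of Ariki–Koike algebras of level at least three. We give a short proof, valid in every characteristic. Climbing root strings from the weight of a block to the highest weight produces a local idempotent truncation whose graded dimension is a product of Gaussian binomial coefficients. If the block is representation-finite, this truncation has a single generator. This one constraint gives the classification.

## 1. The theorem

Let $K$ be an algebraically closed field, and let $q\in K\setminus\{0,1\}$ have multiplicative order $e\in\{2,3,\dots,\infty\}$. Put $I=\mathbb Z/e\mathbb Z$, with $I=\mathbb Z$ if $e=\infty$. Fix $r\ge3$ and a multicharge $\mathbf s\in\mathbb Z^r$ with
$$s_1\le\dots\le s_r<s_1+e .$$
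Let $H_n$ be the Ariki–Koike algebra with parameters $q$ and $q^{s_1},\dots,q^{s_r}$, and put $H_0=K$.

Let $\alpha_i$ and $\Lambda_i$ ($i\in I$) be the simple roots and fundamental weights of type $A^{(1)}_{e-1}$ or $A_\infty$, so that
$$(\Lambda_i,\alpha_j)=\delta_{ij},\qquad (\alpha_i,\alpha_j)=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}.$$
The Weyl group $W$ is generated by the reflections $\sigma_i\mu=\mu-(\mu,\alpha_i)\alpha_i$. Put $\Lambda=\Lambda_{s_1}+\dots+\Lambda_{s_r}$.

The node in row $x$ and column $y$ of the $k$-th component of an $r$-multipartition $\lambda$ has residue $y-x+s_k\in I$. The *weight* of $\lambda$ is
$$\operatorname{wt}\lambda=\Lambda-\sum_{A\in\lambda}\alpha_{\operatorname{res}A}.$$
Let $\mathcal P$ be the set of these weights. It indexes the blocks $B_\mu$ of the algebras $H_n$, $n\ge 0$. The *defect* of $\mu=\Lambda-\beta$ is
$$d(\mu)=(\Lambda,\beta)-\tfrac12(\beta,\beta).$$
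This is the number called the weight $w(B_\mu)$ of the block in [F, LQ]. The *block moving vector* $(m_1,\dots,m_r)$ of [LQ] is recalled in Section 6, the only section that uses it.

**Theorem.** *Let $\mu\in\mathcal P$ and $w=d(\mu)$. If $w\le1$, then $B_\mu$ is representation-finite. If $w\ge2$, the following are equivalent.*

* **(a)** *$B_\mu$ is representation-finite.*
* **(b)** *$\mu\in W(\Lambda-\alpha_i)$ for some $i\in I$.*
* **(c)** *For some $1\le j\le r-w$ we have $s_j=\dots=s_{j+w}$ and $m_j=\dots=m_{j+w-1}=1$, and all other $m_k$, including $m_r$, are zero.*

*When these conditions hold, $B_\mu$ is Morita equivalent to $K[x]/(x^{w+1})$.*

### Previous work

For $\operatorname{char}K\ne2$, and without (b), this is the main theorem of Li and Qi [LQ]. In their introduction the two upper indices in (c) are printed one too large. The entries $m_k$ sum to $w$, and (c) is the condition proved in their §5.3. Their proof uses the classification of representation-finite self-injective cellular algebras to show that such a block has a totally ordered cell poset. It then constructs incomparable multipartitions by a long case analysis on abaci.

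Ariki, Song and Wang [ASW] independently determined the finite, tame and wild blocks for finite $e$, in every characteristic. They construct a quiver on the dominant maximal weights, propagate infinite type along its arrows, and settle a list of initial cases by direct calculation. The criteria of both papers are reformulated through level-rank duality in [HHLQ, §7.2]. Levels one and two were treated earlier in [EN] and [A].

### What is new

The contribution of this paper is the proof, and chiefly the implication (a)⇒(b). One statement, Proposition 2, replaces the case analyses:

> If $\mu$ is dominant, $B_\mu$ is representation-finite and $\mu+\alpha_i\in\mathcal P$, then $\mu+\alpha_i$ has defect zero.

The proof needs no classification of self-injective algebras, no description of the maximal weights, and no list of minimal representation-infinite blocks. It uses no result of [LQ] or [ASW], and no earlier result on the representation type of Hecke algebras. We do not address the distinction between tame and wild type made in [ASW].

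Several ideas are borrowed. Both earlier proofs reduce to dominant weights by [CR]. Detecting infinite type from graded dimensions of idempotent truncations is the method of [AP, AIP, ASW]. The count in Lemma 1 is the familiar computation of divided powers in a Fock space (compare [LLT]), and Gaussian binomials arise in this way for certain canonical basis elements in [AMS].

## 2. Standard facts

### Nodes and weights

A multipartition $\lambda$ satisfies the elementary identity
$$\#\{\text{addable }i\text{-nodes}\}-\#\{\text{removable }i\text{-nodes}\}=(\operatorname{wt}\lambda,\alpha_i).\tag{1}$$
Adding an addable $i$-node makes that node removable. It changes no other addable or removable $i$-node, because adjacent nodes have different residues.

Let $\sigma_i\lambda$ be obtained from $\lambda$ by simultaneously adding all addable $i$-nodes and removing all removable ones. By (1), $\operatorname{wt}(\sigma_i\lambda)=\sigma_i\operatorname{wt}\lambda$, so $\mathcal P$ is $W$-stable. Every orbit contains a *dominant* weight, that is, one with $(\mu,\alpha_i)\ge0$ for all $i$: take one whose multipartitions have the least size. Identity (1) also gives, for $\mu\in\mathcal P$,
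$$(\mu,\alpha_i)>0\ \Rightarrow\ \mu-\alpha_i\in\mathcal P,\qquad (\mu,\alpha_i)<0\ \Rightarrow\ \mu+\alpha_i\in\mathcal P.\tag{2}$$
Expanding the definition of $d$ gives
$$d(\mu)=d(\mu+a\alpha_i)+a\bigl(a+(\mu,\alpha_i)\bigr)\qquad(a\in\mathbb Z).\tag{3}$$
In particular, $d$ is $W$-invariant.

### Hecke algebras

**(H1) Blocks and grading.** By [BK1], $H_n$ is a cyclotomic KLR algebra. It is therefore $\mathbb Z$-graded, with orthogonal degree-zero idempotents $1_{\mathbf i}$ ($\mathbf i\in I^n$). The identity of the block $B_\mu$ is the sum of those $1_{\mathbf i}$ for which $\Lambda-\sum_p\alpha_{i_p}=\mu$ [LM, BK1]. The blocks are symmetric algebras [MM].

**(H2) Graded dimensions** [BK2, Theorem 4.20]; see also [HM]. Build a standard tableau $T$ one node at a time. When an $i$-node $A$ is added, record the number of addable $i$-nodes below $A$ minus the number of removable $i$-nodes below $A$. Here "below" means in a later row of the same component, or in a later component. The sum of the recorded numbers is $\deg T$. Put $\chi_\lambda(\mathbf i)=\sum_T v^{\deg T}$, summed over the standard $\lambda$-tableaux with residue sequence $\mathbf i$. Then
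$$\dim_v 1_{\mathbf i}H_n1_{\mathbf j}=\sum_\lambda\chi_\lambda(\mathbf i)\chi_\lambda(\mathbf j).$$

**(H3) Two consequences of the KLR relations** [KL, §§2.2, 2.5]. First, interchanging adjacent entries $i,j$ of $\mathbf i$ with $(\alpha_i,\alpha_j)=0$ does not change the isomorphism class of $H_n1_{\mathbf i}$.

Second, put $[a]!=\prod_{p=1}^a\frac{v^p-v^{-p}}{v-v^{-1}}$. If $\mathbf i$ is a concatenation of constant sequences of lengths $a_1,\dots,a_m$, then there is a homogeneous divided power idempotent $f\in1_{\mathbf i}H_n1_{\mathbf i}$ with
$$\dim_v1_{\mathbf i}H_n1_{\mathbf i}=\bigl([a_1]!\cdots[a_m]!\bigr)^2\dim_v fH_nf .$$
This holds because the nil-Hecke algebra on $a$ strands contains a unital graded matrix algebra of graded dimension $([a]!)^2$.

**(H4) Weyl group invariance.** The blocks $B_\mu$ and $B_{\sigma_i\mu}$ are derived equivalent [CR, Theorem 6.4 and §7.2]. Hence they have isomorphic centres and the same number of simple modules [R1]. Being symmetric, they are also stably equivalent [R2], so one is representation-finite if and only if the other is.

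### Finite-dimensional algebras

We use three textbook facts; see [ARS].

**(A1)** If $A$ is representation-finite and $f\in A$ is an idempotent, then $fAf$ is representation-finite. Indeed, the functor $Af\otimes_{fAf}-$ is fully faithful.

**(A2)** A representation-finite local algebra with radical $J$ has $\dim J/J^2\le1$, since otherwise it maps onto $K[x,y]/(x,y)^2$. It is therefore a truncated polynomial algebra, and any element of $J\setminus J^2$ generates it.

**(A3)** An algebra with radical square zero is representation-finite if its separated quiver is a disjoint union of Dynkin diagrams.

## 3. A product formula

For $a,b\ge0$, define the Gaussian binomial coefficient
$$G_{a,b}(t)=\sum_X t^{\Sigma X-\binom a2},$$
where $X$ runs over the $a$-element subsets of $\{0,\dots,a+b-1\}$ and $\Sigma X$ is the sum of the elements of $X$. It counts the partitions in an $a\times b$ rectangle by size. So it has nonnegative coefficients, it equals $1$ if $ab=0$, and
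$$G_{a,b}=1+t+\cdots\quad(a,b\ge1),\qquad G_{a,b}=1+t+2t^2+\cdots\quad(a,b\ge2).\tag{4}$$

An *ascent* from $\mu\in\mathcal P$ is a sequence $\mu=\mu_0,\mu_1,\dots,\mu_m=\Lambda$ with
$$\mu_k=\mu_{k-1}+a_k\alpha_{i_k},$$
where $a_k\ge1$ is the *largest* integer for which this weight lies in $\mathcal P$. Every nonempty multipartition has a removable node. Hence ascents exist, and $i_1$ may be any residue with $\mu+\alpha_{i_1}\in\mathcal P$.

Put
$$b_k=a_k+(\mu_{k-1},\alpha_{i_k}).$$
Since $\sigma_{i_k}\mu_{k-1}\in\mathcal P$, the maximality of $a_k$ gives $b_k\ge0$. By (3),
$$d(\mu)=a_1b_1+\dots+a_mb_m\ge0.\tag{5}$$
If $\mu\ne\Lambda$ is dominant, then $b_1\ge a_1\ge1$. Therefore
$$\Lambda\text{ is the only dominant weight of defect }0\text{ in }\mathcal P.\tag{6}$$

**Lemma 1.** *For every ascent from $\mu$ there is a homogeneous idempotent $f\in B_\mu$ with*
$$\dim_v fB_\mu f=\prod_{k=1}^mG_{a_k,b_k}(v^2).$$

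*Proof.* Let $\mathbf i=(i_m^{a_m},\dots,i_1^{a_1})$, where exponents denote repetition. Write $(i,a,b)=(i_1,a_1,b_1)$ and $\mathbf i=(\mathbf j,i^a)$. By (H2), (H3) and induction on $m$, it suffices to prove
$$\sum_\lambda\chi_\lambda(\mathbf i)^2=([a]!)^2\,G_{a,b}(v^2)\sum_\kappa\chi_\kappa(\mathbf j)^2.\tag{7}$$

Let $\kappa$ have weight $\mu_1$. It has no removable $i$-node, because $\mu_1+\alpha_i\notin\mathcal P$. By (1) it has $(\mu_1,\alpha_i)=a+b$ addable $i$-nodes. Number them $0,\dots,a+b-1$ from the bottom.

A standard tableau with residue sequence $\mathbf i$ consists of a standard tableau with residue sequence $\mathbf j$, of some such shape $\kappa$, together with an ordering $x_1,\dots,x_a$ of an $a$-element set $X$ of these addable nodes. Its shape $\lambda=\kappa\cup X$ determines both $\kappa$ and $X$, since $X$ is the set of removable $i$-nodes of $\lambda$.

Adding $x_p$ contributes $x_p-2u_p$ to the degree, where $u_p=\#\{l<p:x_l<x_p\}$. As the ordering varies, $(u_1,\dots,u_a)$ runs once through all sequences with $0\le u_p<p$. Hence
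$$\chi_{\kappa\cup X}(\mathbf i)=\chi_\kappa(\mathbf j)\,v^{\Sigma X}\prod_{p=1}^a\bigl(1+v^{-2}+\dots+v^{-2(p-1)}\bigr)=\chi_\kappa(\mathbf j)\,[a]!\,v^{\Sigma X-\binom a2}.$$
Squaring and summing over $\kappa$ and $X$ gives (7). ∎

## 4. Finite type forces $\mu\in W(\Lambda-\alpha_i)$

**Proposition 2.** *Let $\mu\in\mathcal P$ be dominant, and suppose that $B_\mu$ is representation-finite. If $\mu+\alpha_i\in\mathcal P$, then*
$$d(\mu+\alpha_i)=0\qquad\text{and}\qquad(\mu,\alpha_i)=d(\mu)-1.$$

*Proof.* Choose an ascent with $i_1=i$, so that $b_1\ge a_1\ge1$. Let $C=fB_\mu f$ be the algebra of Lemma 1. It is concentrated in even nonnegative degrees and $C_0=K$. So it is local, with radical $J=C_{>0}$.

By (4), $C$ contains a nonzero element of degree $2$. This element is not in $J^2$, so by (A1) and (A2) it generates $C$. Consequently every coefficient of $\prod_kG_{a_k,b_k}(t)$ is at most $1$.

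By (4), the coefficient of $t$ now forces $a_kb_k=0$ for all $k>1$, and the coefficient of $t^2$ forces $a_1=1$. Thus $\mu_1=\mu+\alpha_i$, and $d(\mu_1)=0$ by (5). The second assertion follows from (3). ∎

**Proof of (a)⇒(b).** By (H4) we may assume that $\mu$ is dominant. Since $w\ge2$, we have $\mu\ne\Lambda$. Choose $i$ with $\nu=\mu+\alpha_i\in\mathcal P$. Proposition 2 gives $d(\nu)=0$ and $(\mu,\alpha_i)=w-1$. If $\nu$ is dominant, then $\nu=\Lambda$ by (6), and we are done.

Suppose instead that $(\nu,\alpha_j)<0$ for some $j$. Then $\nu+\alpha_j\in\mathcal P$ by (2). Moreover,
$$(\nu+\alpha_j,\alpha_i)=w+1+(\alpha_i,\alpha_j)\ge w-1>0,$$
so $\mu+\alpha_j\in\mathcal P$, again by (2). Proposition 2 now gives $(\mu,\alpha_j)=w-1$, whence
$$0>(\nu,\alpha_j)=w-1+(\alpha_i,\alpha_j).$$
This forces $w=2$ and $(\alpha_i,\alpha_j)=-2$, so $e=2$ and $I=\{i,j\}$. Then $\alpha_i+\alpha_j$ is orthogonal to both simple roots, and
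$$r=(\Lambda,\alpha_i+\alpha_j)=(\mu,\alpha_i+\alpha_j)=2.$$
This contradicts $r\ge3$. ∎

## 5. The representation-finite blocks

**Proof of (b)⇒(a) and of the Morita equivalence.** Let $\mu\in W(\Lambda-\alpha_i)$. Then $w=d(\Lambda-\alpha_i)=(\Lambda,\alpha_i)-1$. Since $H_1=K[T_0]/\bigl(\prod_k(T_0-q^{s_k})\bigr)$, we have
$$B_{\Lambda-\alpha_i}\cong K[x]/(x^{w+1}).$$
By (H4), $B_\mu$ is representation-finite, has one simple module, and has centre $K[x]/(x^{w+1})$. Its basic algebra is local, hence commutative by (A2), and hence isomorphic to this centre. ∎

**Proof for $w\le1$.** This case is well known; compare [F, Theorem 4.12]. We include a direct proof.

By (H4), assume that $\mu=\Lambda-\beta$ is dominant. If $w=0$, then $B_\mu=B_\Lambda=K$ by (6). So let $w=1$, and write $\beta=\sum c_i\alpha_i$. Then
$$2=(\Lambda,\beta)+(\mu,\beta)=(\beta,\beta)+2(\mu,\beta),\qquad(\mu,\beta)\ge0.$$
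In particular $(\Lambda,\beta)\le2<r$, so some $c_i$ vanishes. Hence $(\beta,\beta)=\sum_i(c_i-c_{i+1})^2$ is positive. It follows that $(\beta,\beta)=2$ and $(\mu,\beta)=0$.

After translating the labels of the residues, we therefore have $\beta=\alpha_1+\dots+\alpha_n$ with $n<e$. For $1\le k\le n$, dominance gives $(\mu,\alpha_k)=0$, and so
$$(\Lambda,\alpha_k)=(\beta,\alpha_k)=\delta_{k1}+\delta_{kn}.$$
Thus only two components of a multipartition of weight $\mu$ can be nonempty, and their charges have residues $1$ and $n$. The residues $0$ and $n+1$ do not occur. So these multipartitions are $\lambda_0,\dots,\lambda_n$, where $\lambda_k$ consists of a row with residues $1,\dots,k$ and a column with residues $n,\dots,k+1$.

The residue sequences of their standard tableaux that end in $k$ are the shuffles of $(1,\dots,k-1)$ with $(n,\dots,k+1)$, followed by $k$. By (H3), all such sequences $\mathbf i$ give the same projective module $P_k=B_\mu1_{\mathbf i}$, up to isomorphism. Each of them belongs to exactly two tableaux, of shapes $\lambda_{k-1}$ and $\lambda_k$.

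The degrees of these two tableaux are $0$ and $1$, in some order. Indeed, no residue is repeated, and by (1) there is one addable node of the required residue at each step except the last, where there are two. So (H2) gives
$$\dim_v\operatorname{End}(P_k)=1+v^2,\qquad \dim\operatorname{Hom}(P_k,P_l)=\begin{cases}1&|k-l|=1,\\0&|k-l|>1.\end{cases}$$
Thus $P_1,\dots,P_n$ are indecomposable and pairwise non-isomorphic. There are no other indecomposable projectives, since every other $1_{\mathbf i}$ in the block vanishes by (H2).

Let $D_k$ be the top of $P_k$. Since $B_\mu$ is symmetric, $D_k$ is also the socle. The module $\operatorname{rad}P_k/\operatorname{soc}P_k$ has composition factors $D_{k-1}$ and $D_{k+1}$, omitting $D_0$ and $D_{n+1}$. It is semisimple, because there are no nonzero maps between $P_{k-1}$ and $P_{k+1}$.

Hence $B_\mu/\operatorname{soc}B_\mu$ has radical square zero and quiver $1\rightleftarrows2\rightleftarrows\dots\rightleftarrows n$. Its separated quiver consists of two copies of $A_n$, so it is representation-finite by (A3). The socle of a self-injective algebra annihilates every non-projective indecomposable module, so $B_\mu$ is representation-finite too. ∎

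## 6. Moving vectors

It remains to translate (b) into (c). We first recall the definitions from [JL, LQ].

The *abacus* of $\lambda$ has positions $(k,y)\in\{1,\dots,r\}\times\mathbb Z$, in row $k$ and column $y$. Its beads are at the positions $(k,\lambda^{(k)}_x-x+s_k)$ for $x\ge1$. Every configuration that is full far to the left and empty far to the right is the abacus of a unique multipartition with a unique multicharge in $\mathbb Z^r$. Adding a bead to a row raises the charge of that row by one.

The *successor* of $(k,y)$ is $(k+1,y)$ if $k<r$. The successor of $(r,y)$ is $(1,y-e)$ if $e<\infty$, and does not exist if $e=\infty$. For each $i\in I$, the positions with $y\equiv i$ thus form a chain $C_i$.

A *move* slides a bead to its successor, provided that position is empty. After finitely many moves the beads form a final segment of each chain. The result is the abacus of the *core* $\lambda^*$, with a new multicharge $\mathbf s^*$. Let $m_k$ be the number of moves out of row $k$. Beads never overtake one another, so neither the core nor $M(\lambda)=(m_1,\dots,m_r)$ depends on the order of the moves.

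The block moving vector of $B_\mu$ is $M(\lambda)$ for any $\lambda$ of weight $\mu$. Our argument applies to each such $\lambda$, so we do not need to know that the choice is immaterial.

For $y\equiv i$, a bead at $(k,y-1)$ with $(k,y)$ empty corresponds to an addable $i$-node. The reverse pattern corresponds to a removable $i$-node. So $\sigma_i$ exchanges the contents of $C_{i-1}$ and $C_i$ through the bijection $(k,y-1)\leftrightarrow(k,y)$. This bijection respects rows and successors. Therefore
$$M(\sigma_i\lambda)=M(\lambda),\qquad(\sigma_i\lambda)^*=\sigma_i(\lambda^*).\tag{8}$$
Below, $\varepsilon_1,\dots,\varepsilon_r$ denotes the standard basis of $\mathbb Z^r$.

**Proof of (b)⇒(c).** By (8), we may assume that $\lambda$ is a single $i$-node, say in component $k$. Exactly $(\Lambda,\alpha_i)=w+1$ charges have residue $i$. Because $s_1\le\dots\le s_r<s_1+e$, they are consecutive and equal, say $s_j=\dots=s_{j+w}=s$. We have $j\le k\le j+w$.

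The abacus of $\lambda$ is obtained from that of the empty multipartition by shifting the bead at $(k,s-1)$ to $(k,s)$. Move this bead along its chain to $(j+w,s)$. Then move the beads at $(k-1,s-1),\dots,(j,s-1)$ one step each, in that order. We have made exactly one move out of each of the rows $j,\dots,j+w-1$.

The result is the abacus of the empty multipartition with multicharge $\mathbf s'=\mathbf s-\varepsilon_j+\varepsilon_{j+w}$. This multicharge is weakly increasing. Also $s'_r-s'_1\le e$: the difference is $2$ if $j=1$ and $j+w=r$, and otherwise it is at most $s_r-s_1+1$. So no further move is possible, and (c) holds. ∎

**Proof of (c)⇒(b).** By (8), we may apply reflections to $\lambda$ so as to make $|\lambda^*|$ minimal. We claim that $\lambda^*$ is then empty.

Two final segments of a chain are nested. Comparing $C_{i-1}$ with $C_i$, we see that a core with a removable $i$-node has no addable $i$-node. Applying $\sigma_i$ would make such a core smaller. So $\lambda^*$ has no removable node, which proves the claim.

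By (c), $\mathbf s^*=\mathbf s-\varepsilon_j+\varepsilon_{j+w}$. For any abacus,
$$\sum_{\substack{(k,y)\text{ occupied}\\ y\ge0}}y\;-\sum_{\substack{(k,y)\text{ empty}\\ y<0}}y\;=\;|\lambda|+\sum_{k=1}^r\binom{s_k}2,$$
where $\binom s2=s(s-1)/2$ for all $s\in\mathbb Z$. Indeed, this holds for the empty multipartition, and adding a node raises both sides by one.

Since $m_r=0$, no move changes the column of a bead. So the left side is the same for $\lambda$ and for its core. With $s=s_j=s_{j+w}$, we obtain
$$|\lambda|=\binom{s-1}2+\binom{s+1}2-2\binom s2=1.$$
Thus $\operatorname{wt}\lambda=\Lambda-\alpha_i$ for some $i$. This proves (b), and completes the proof of the Theorem. ∎
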